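\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\title{Relative Serre functor for comodule algebras via rank-one maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\itr}{\underline{\mathrm{tr}}}
\newcommand{\act}{\mathbin{\triangleright}}
\newcommand{\Mod}{\mathfrak{M}}
\newcommand{\Ser}{\mathbb{S}}
\newcommand{\bfk}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

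\begin{document}

\begin{abstract}
  Let $H$ be a finite-dimensional Hopf algebra over a field, and let $L$ be an exact left $H$-comodule algebra. Shimizu proved that $L$ is a Frobenius algebra and expressed the relative Serre functor on $L$-modules, its trace and its twisted module structure through a Frobenius system of $L$. We give a short and elementary proof of this theorem. The Frobenius property follows from a comparison of the composition factors of $L$ and $L^*$. The formulas are checked on maps that factor through the regular module $L$, where they come down to one identity for the integral of $H$. Radford's $S^4$-formula is not used, and is recovered from the case $L = H$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An exact module category $\mathcal{M}$ over a finite tensor category $\mathcal{C}$ \cite{EGNO} satisfies a form of Serre duality. By the work of Schaumann \cite{Sch} and of Fuchs, Schaumann and Schweigert \cite{FSS}, it has an endofunctor $\Ser$, the \emph{relative Serre functor}, with natural isomorphisms
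\begin{equation*}
  \phi : \iHom(N, \Ser(M)) \to \iHom(M, N)^*,
  \qquad
  \sigma : \Ser(X \act M) \to X^{**} \act \Ser(M)
\end{equation*}
for $M, N \in \mathcal{M}$ and $X \in \mathcal{C}$. The second is determined by the first and is called the \emph{twisted module structure}. One needs to know $\sigma$ in order to decide whether $\mathcal{M}$ is pivotal.

Suppose that $\mathcal{C}$ and $\mathcal{M}$ consist of the modules over a finite-dimensional Hopf algebra $H$ and over an $H$-comodule algebra $L$. Shimizu showed that $L$ is then Frobenius \cite[Lemma 4.5]{Sh}, and his main theorem \cite[Theorem 4.16]{Sh} gives closed formulas for $\Ser$, $\phi$ and $\sigma$. The purpose of this paper is to prove both results by elementary means (Theorem~\ref{thm:main}). As in \cite{Sh}, the field and the Frobenius form are arbitrary, and $\mathcal{M}$ may be decomposable.

The proof in \cite{Sh} has several layers. Module profunctors are used to identify $\Ser$, as a twisted module functor, with a composite of three functors \cite[Theorem 3.9]{Sh}. These are translated into equivariant bimodules by a theorem of Andruskiewitsch and Mombelli \cite{AM}, the structure maps are transported through two models of the internal Yoneda functor, and the outcome is simplified by Radford's $S^4$-formula \cite{Rad76}. The Frobenius property is deduced from Frobenius--Perron theory, the categorical $S^4$-formula \cite{ENO} and the finite order of invertible objects in the dual tensor category. Later work offers a second route to $\sigma$. One compares $\Ser$ with the Nakayama functor as a twisted module functor \cite{FSS,ShQF}, and uses the description of the latter due to Shibata and Shimizu \cite{SS}; see also Yadav \cite{Yad}. This route requires the comparison theorem, the module structure of the Nakayama functor and the Radford isomorphism.

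We use none of these results. The internal Hom is $\Hom_L(H \act M, N)$, and exactness says that $H \act M$ is projective. Hence the internal Hom is spanned by the \emph{rank-one maps} $p \mapsto f(p) w$, where $f : H \act M \to L$ and $w \in N$. On these maps the trace has a very simple form. Its non-degeneracy comes from the tensor-Hom adjunction, and the formula for $\sigma$ is checked in one short computation (Lemma~\ref{lem:key}). The Frobenius property follows from a count of composition factors. We assume only textbook facts: the Krull--Schmidt theorem and the basic properties of projective modules, integrals and internal Homs.

Several ingredients come from earlier work. The model of the internal Hom and the use of the integral to identify $\Ser(M)$ with $M$ are from \cite[Section 4]{Sh}. The passage from Lemma~\ref{lem:represent} to the duality $\phi$ is the usual one (cf.\ \cite{FSS} and \cite[Lemma 3.3]{Sh}), and an abstract form of our equation \eqref{eq:partial} occurs in the proof of \cite[Theorem 3.9]{Sh}. Building a trace from dual bases and testing a partial trace identity on the regular module are ideas from the theory of modified traces \cite{BBG,FG,SS}. In Section~\ref{sec:Frobenius}, the choice of an extremal ratio imitates the classical uniqueness proof for Perron--Frobenius eigenvectors, and related counting arguments appear in \cite{NZ,Skr}.

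\subsection{Organization of this paper}

Section~\ref{sec:prelim} fixes conventions and writes out the equations that $\phi$ and $\sigma$ have to satisfy. Section~\ref{sec:Frobenius} shows that exact comodule algebras are Frobenius. The theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:example}, which is not needed for the proof, treats the example $L = H$.

\section{Preliminaries}
\label{sec:prelim}

This section collects standard material. All algebras and modules are finite-dimensional over an arbitrary field $\bfk$, and ${}_A\Mod$ denotes the category of left modules over an algebra $A$. An index that occurs both as a superscript and as a subscript is summed over.

\subsection{Hopf algebras and integrals}

Fix a Hopf algebra $H$ with comultiplication $\Delta(h) = h_{(1)} \otimes h_{(2)}$, counit $\varepsilon$ and antipode $S$, and put $\mathcal{C} = {}_H\Mod$. The left dual $X^*$ of $X \in \mathcal{C}$ has the action $\langle h x^*, x \rangle = \langle x^*, S(h) x \rangle$, and we identify $(X \otimes Y)^*$ with $Y^* \otimes X^*$. The right dual is written ${}^*X$. The canonical linear bijection $\Phi_X : X \to X^{**}$ satisfies
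\begin{equation}
  \label{eq:Phi}
  h \, \Phi_X(x) = \Phi_X(S^2(h) x).
\end{equation}

By the basic theory of integrals \cite[Chapter 2]{Mon}, $S$ is bijective and the right integrals in $H$ form a line $\bfk \Lambda$. Moreover, there are a linear form $\lambda_H$ on $H$ with $\lambda_H(\Lambda) = 1$, an algebra map $\alpha_H : H \to \bfk$ and a grouplike element $g_H \in H$ such that, for all $h \in H$,
\begin{align*}
  \Lambda h & = \varepsilon(h) \Lambda,
  & \lambda_H(h_{(1)}) h_{(2)} & = \lambda_H(h) 1, \\
  h \Lambda & = \alpha_H(h) \Lambda,
  & h_{(1)} \lambda_H(h_{(2)}) & = \lambda_H(h) g_H.
\end{align*}
The pairing $(h', h) \mapsto \lambda_H(h' h)$ is non-degenerate. We need one further identity, which is due to Radford \cite{Rad94}.

\begin{lemma}
  \label{lem:flip}
  $\Lambda_{(2)} \otimes S^3(\Lambda_{(1)}) g_H = \Lambda_{(1)} \otimes S(\Lambda_{(2)})$.
\end{lemma}
\begin{proof}
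  For $h \in H$, we have
  \begin{equation*}
    \Lambda_{(1)} h \otimes \Lambda_{(2)}
    = \Lambda_{(1)} h_{(1)} \otimes \Lambda_{(2)} h_{(2)} S(h_{(3)})
    = \Lambda_{(1)} \otimes \Lambda_{(2)} S(h).
  \end{equation*}
  Applying $\lambda_H$ to either factor gives $\lambda_H(\Lambda_{(1)} h) \Lambda_{(2)} = S(h)$ and $\Lambda_{(1)} \lambda_H(\Lambda_{(2)} h) = g_H S^{-1}(h)$ for all $h$. Therefore $\lambda_H(-\,h) \otimes \id_H$ sends both sides of the claim to $S^2(h)$. The forms $\lambda_H(-\,h)$ exhaust $H^*$, so the two sides are equal.
\end{proof}

\subsection{Comodule algebras and internal Hom functors}

Let $L \ne 0$ be a left $H$-comodule algebra with coaction $a \mapsto a_{(-1)} \otimes a_{(0)}$. For $X \in \mathcal{C}$ and $M \in {}_L\Mod$, the $L$-module $X \act M$ is $X \otimes M$ with $a (x \otimes m) = a_{(-1)} x \otimes a_{(0)} m$. One calls $L$ \emph{exact} if $P \act M$ is projective for every projective $P \in \mathcal{C}$ and every $M$. Equivalently, $H \act M$ is projective for every $M$.

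We write the internal Hom of ${}_L\Mod$ with brackets. It is the $H$-module
\begin{equation*}
  [M, N] = \Hom_L(H \act M, N),
  \qquad (h f)(h' \otimes m) = f(h' h \otimes m).
\end{equation*}
Indeed, $\Hom_L(X \act M, N) \cong \Hom_H(X, [M, N])$, where $u$ corresponds to the map sending $x$ to $h \otimes m \mapsto u(h x \otimes m)$. The counit is $\epsilon : [M, N] \act M \to N$, $f \otimes m \mapsto f(1 \otimes m)$. The composition and the bimodule structure of the internal Hom,
\begin{gather*}
  \diamond : [N, W] \otimes [M, N] \to [M, W], \\
  \fa = \fa_X : X \otimes [M, N] \to [M, X \act N], \qquad
  \fb = \fb_X : [M, N] \otimes X^* \to [X \act M, N],
\end{gather*}
are the morphisms in $\mathcal{C}$ corresponding to $\epsilon (\id \act \epsilon)$, $\id_X \act \epsilon$ and $\epsilon (\id \act \mathrm{ev}_X \act \id_M)$, respectively. Thus
\begin{align*}
  (F \diamond f)(h \otimes m) & = F(h_{(1)} \otimes f(h_{(2)} \otimes m)), \\
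  \fa(x \otimes f)(h \otimes m) & = h_{(1)} x \otimes f(h_{(2)} \otimes m), \\
  \fb(f \otimes x^*)(h \otimes x \otimes m) & = f(h_{(1)} \otimes m) \langle x^*, S(h_{(2)}) x \rangle.
\end{align*}
As a formal consequence of rigidity, $\fa$ and $\fb$ are invertible \cite[Lemma 7.9.4]{EGNO}. If $\fa^{-1}(\xi) = \sum_j x_j \otimes f_j$, then the formula for $\fa$ and the antipode axiom give
\begin{equation}
  \label{eq:a-inverse}
  \textstyle \sum_j x_j \otimes f_j(h \otimes m) = (S(h_{(1)}) \otimes \id_N) \, \xi(h_{(2)} \otimes m).
\end{equation}
The three maps are related by
\begin{align}
  \label{eq:comp-a}
  \fa(x \otimes F) \diamond f & = \fa(x \otimes (F \diamond f)), \\
  \label{eq:comp-b}
  F \diamond \fb(f \otimes x^*) & = \fb((F \diamond f) \otimes x^*), \\
  \label{eq:comp-ba}
  \fb(F \otimes x^*) \diamond \fa(x \otimes f) & = \langle x^*, x \rangle \, F \diamond f.
\end{align}
The first two are coassociativity of $\Delta$. The third holds because its left side sends $h \otimes m$ to $F(h_{(1)} \otimes f(h_{(4)} \otimes m)) \langle x^*, S(h_{(2)}) h_{(3)} x \rangle$.

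\subsection{Relative Serre functors}

The following spells out the definitions of \cite[Subsections 3.2 and 3.3]{Sh}.

\begin{definition}
  A \emph{relative Serre functor} of ${}_L\Mod$ is an endofunctor $\Ser$ with a natural isomorphism $\phi_{M,N} : [N, \Ser(M)] \to [M, N]^*$ in $\mathcal{C}$. Its \emph{twisted module structure} is the natural isomorphism $\sigma_{X,M} : \Ser(X \act M) \to X^{**} \act \Ser(M)$ that satisfies
  \begin{equation}
    \label{eq:coherence}
    \sigma_{\bfk, M} = \id, \qquad
    \sigma_{X \otimes Y, M} = (\id_{X^{**}} \act \sigma_{Y,M}) \circ \sigma_{X, Y \act M}
  \end{equation}
  and makes $\phi$ an isomorphism of twisted $\mathcal{C}$-bimodule functors. The last condition means that, for all $X$, $M$ and $N$,
  \begin{align}
    \label{eq:right}
    \fa^* \circ \phi_{M, X \act N} \circ \fb & = \phi_{M,N} \otimes \id_{X^*}, \\
    \label{eq:left}
    \fb^* \circ \phi_{X \act M, N} & = (\id_{X^{**}} \otimes \phi_{M,N}) \circ \fa^{-1} \circ [N, \sigma_{X,M}].
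  \end{align}
\end{definition}

\begin{remark}
  \label{rem:automatic}
  Given $\phi$, suppose that some $L$-linear maps $\sigma_{X,M}$ satisfy \eqref{eq:left} for all $N$. This equation expresses $[N, \sigma_{X,M}]$ as a composite of natural isomorphisms. Since $\Hom_H(\bfk, [N, -]) \cong \Hom_L(N, -)$, the Yoneda lemma shows that $\sigma$ is unique, invertible and natural. Uniqueness also gives \eqref{eq:coherence}: both sides of each equation solve \eqref{eq:left}, because $\fa_{X \otimes Y} = \fa_X (\id \otimes \fa_Y)$, $\fb_{X \otimes Y} = \fb_X (\fb_Y \otimes \id)$ and $\fa_{\bfk} = \fb_{\bfk} = \id$.
\end{remark}

\section{The Frobenius property of exact comodule algebras}
\label{sec:Frobenius}

In this section we compare $L$ with $L^*$, which is a left $L$-module by $(a \theta)(b) = \theta(b a)$. Evaluation at $1$ gives a natural isomorphism $\Hom_L(W, L^*) \cong W^*$. A linear form $\lambda_L$ is a \emph{Frobenius form} if $a \mapsto \lambda_L(-\,a)$ is a bijection $L \to L^*$. Such a form exists precisely when $L \cong L^*$ in ${}_L\Mod$.

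\begin{proposition}
  \label{prop:Frobenius}
  If $L$ is exact, then $L \cong L^*$ in ${}_L\Mod$.
\end{proposition}
\begin{proof}
  Put $n = \dim H$. There are isomorphisms
  \begin{align*}
    \Hom_L(H \act L, W) & \cong \Hom_L(L, {}^*H \act W) \cong W^{n}, \\
    \Hom_L(W, H \act L^*) & \cong \Hom_L(H^* \act W, L^*) \cong (W^*)^{n},
  \end{align*}
  natural in $W$. Hence $H \act L \cong L^{n}$ and $H \act L^* \cong (L^*)^{n}$. The functor $H \act (-)$ is exact and takes projective values, so it sends short exact sequences to split ones. Thus the isomorphism class of $H \act W$ depends only on the composition factors of $W$, which we always count with multiplicity.

  Write $1 = e_1 + \dots + e_s$ with orthogonal primitive idempotents, and let $V_j$ be the simple top of $L e_j$. The multiplicity of $V_j$ in a module $W$ is $\dim e_j W / \dim e_j V_j$, and $\dim e_j L^* = \dim L e_j$. Choose positive integers $p$ and $q$ with
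  \begin{equation*}
    \frac{p}{q} = \min_j \frac{\dim L e_j}{\dim e_j L}.
  \end{equation*}
  Every simple module occurs in $(L^*)^q$ at least as often as in $L^p$. So there is a semisimple module $Q$ such that $(L^*)^q$ and $L^p \oplus Q$ have the same composition factors, and $e_j Q = 0$ exactly when $j$ attains the minimum. Applying $H \act (-)$, we obtain
  \begin{equation}
    \label{eq:KS}
    (L^*)^{q n} \cong L^{p n} \oplus (H \act Q).
  \end{equation}
  In particular, $H \act Q$ has the same composition factors as $Q^n$.

  Let $e \ne 0$ be the sum of those $e_j$ for which the minimum is attained. Then $e Q = 0$, and hence $e (H \act Q) = 0$. For any other index $j$, the module $V_j$ is a quotient of $Q$. Through $\varepsilon \otimes \id_Q$ it is also a quotient of the projective module $H \act Q$. Its projective cover $L e_j$ is therefore a summand of $H \act Q$, which forces $e L e_j = 0$. We conclude that $e L = e L e \subset L e$, and so
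  \begin{equation*}
    p / q = \dim L e / \dim e L \ge 1.
  \end{equation*}
  On the other hand, $(q - p) \dim L = \dim Q \ge 0$. Thus $p = q$ and $Q = 0$. Now \eqref{eq:KS} and the Krull--Schmidt theorem give $L^* \cong L$.
\end{proof}

\section{Relative Serre functor for exact comodule algebras}
\label{sec:main}

In this section we state Shimizu's theorem and prove it. We keep his numbering of its two parts, but treat Part (2) first, since $\phi$ determines $\sigma$.

\subsection{Statement of the theorem}

Let $L$ be exact. By Proposition~\ref{prop:Frobenius}, it has a \emph{Frobenius system}, that is, a Frobenius form $\lambda_L$ with bases $\{ a^i \}$ and $\{ b_i \}$ of $L$ such that $\lambda_L(a^i b_j) = \delta_{i j}$. Fix any such system, and note that
\begin{equation}
  \label{eq:expand}
  \lambda_L(a^i c) \, b_i = c = \lambda_L(c \, b_i) \, a^i \qquad (c \in L).
\end{equation}
The Nakayama automorphism $\nu_L$ is defined by $\lambda_L(b a) = \lambda_L(\nu_L(a) b)$. We introduce an algebra automorphism $\kappa$ of $L$ and a linear map $\tau : L \to H$ by
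\begin{equation*}
  \kappa(a) = \alpha_H(a_{(-1)}) \, a_{(0)},
  \qquad
  \tau(a) = a_{(-1)} \, \lambda_L(a_{(0)}).
\end{equation*}
The role of $\kappa$ is that, in $H \act M$,
\begin{equation}
  \label{eq:kappa}
  a (\Lambda \otimes m) = \Lambda \otimes \kappa(a) m.
\end{equation}
Put $\nu'_L = \kappa \circ \nu_L$. Let $\Ser(M)$ be the space $M$ on which $a \in L$ acts as $\nu'_L(a)$, and let $\Ser(v) = v$ for a morphism $v$. Finally, for each $M$, choose dual bases $t_k \in H \act M$ and $t^k \in [M, L]$ of the projective module $H \act M$, so that $t^k(p) t_k = p$ for all $p \in H \act M$.

\begin{theorem}[Shimizu {\cite[Theorem 4.16]{Sh}}]
  \label{thm:main}
  The functor $\Ser$ is a relative Serre functor of ${}_L\Mod$, with the following structure.
  \begin{enumerate}
  \item Its twisted module structure $\Ser(X \act M) \to X^{**} \act \Ser(M)$ is
    \begin{equation}
      \label{eq:sigma}
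      \sigma_{X,M}(x \otimes m) = \Phi_X(\mathfrak{T}_H x) \otimes \mathfrak{T}_L m,
    \end{equation}
    where $\mathfrak{T}_L$ acts by the original action on $M$ and
    \begin{equation*}
      \mathfrak{T} = \mathfrak{T}_H \otimes \mathfrak{T}_L
      = S^3(\tau(b_i)) \, g_H \otimes \kappa(a^i) \in H \otimes L.
    \end{equation*}
  \item The isomorphism $\phi_{M,N} : [N, \Ser(M)] \to [M, N]^*$ of twisted $\mathcal{C}$-bimodule functors is given by $\langle \phi_{M,N}(F), f \rangle = \itr_M(F \diamond f)$, where
    \begin{equation}
      \label{eq:trace}
      \itr_M(\xi) = \lambda_L \big( t^k(\Lambda \otimes \xi(t_k)) \big)
      \qquad (\xi \in [M, \Ser(M)]).
    \end{equation}
  \end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main} (2)}

The space $[M, L]$ is an $H$-$L$-bimodule with $(f a)(p) = f(p) a$. For $f \in [M, L]$ and an element $w$ of an $L$-module $N$, define the rank-one map
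\begin{equation*}
  f \odot w \in [M, N], \qquad (f \odot w)(p) = f(p) w.
\end{equation*}
Since $H \act M$ is projective, we have an isomorphism of $H$-modules
\begin{equation}
  \label{eq:rank-one}
  [M, L] \otimes_L N \to [M, N], \qquad f \otimes w \mapsto f \odot w,
\end{equation}
whose inverse is $\xi \mapsto t^k \otimes \xi(t_k)$.

\begin{lemma}
  \label{lem:represent}
  The map $\itr_M$ is $H$-linear and satisfies
  \begin{equation}
    \label{eq:trace-rank-one}
    \itr_M(f \odot m) = \lambda_L f(\Lambda \otimes m)
    \qquad (f \in [M, L], \ m \in \Ser(M)).
  \end{equation}
  For every $N \in {}_L\Mod$, it induces a bijection
  \begin{equation}
    \label{eq:represent}
    \Hom_L(N, \Ser(M)) \to \Hom_H([M, N], \bfk), \qquad u \mapsto \itr_M(u \circ -).
  \end{equation}
\end{lemma}
\begin{proof}
  Since $\lambda_L$ is a Frobenius form, $f \mapsto \lambda_L f$ is a bijection $[M, L] \to (H \otimes M)^*$. Hence each linear form on $[M, L]$ is $f \mapsto \lambda_L f(p)$ for a unique $p \in H \otimes M$. This form is $H$-linear if and only if right multiplication by $H$ on the first factor acts on $p$ through $\varepsilon$, that is, $p \in \Lambda \otimes M$. So we have a bijection
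  \begin{equation*}
    \beta : \Ser(M) \to \Hom_H([M, L], \bfk), \qquad \beta(m)(f) = \lambda_L f(\Lambda \otimes m).
  \end{equation*}
  It is $L$-linear, because \eqref{eq:kappa} gives
  \begin{equation*}
    \beta(m)(f a)
    = \lambda_L \big( \nu_L(a) f(\Lambda \otimes m) \big)
    = \lambda_L f(\Lambda \otimes \nu'_L(a) m)
    = \beta(\nu'_L(a) m)(f).
  \end{equation*}
  The tensor-Hom adjunction and \eqref{eq:rank-one} now yield a bijection from $\Hom_L(N, \Ser(M))$ to $\Hom_H([M, N], \bfk)$, which sends $u$ to the form $f \odot w \mapsto \beta(u(w))(f)$. Since $\xi = t^k \odot \xi(t_k)$, the image of $\id_{\Ser(M)}$ is the map \eqref{eq:trace}. This proves the first assertion. Since $u \circ (f \odot w) = f \odot u(w)$, the bijection is \eqref{eq:represent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
  The map $\phi_{M,N}$ is $H$-linear, as $\itr_M$ and $\diamond$ are. Observe that $F \diamond f = F \circ \fa_H(1 \otimes f)$. Therefore $\phi_{M,N}$ is the composite of the bijections
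  \begin{align*}
    \Hom_L(H \act N, \Ser(M))
    & \cong \Hom_H([M, H \act N], \bfk) \\
    & \cong \Hom_H(H \otimes [M, N], \bfk)
    \cong \Hom_H(H, [M, N]^*) \cong [M, N]^*
  \end{align*}
  given by \eqref{eq:represent}, $\fa_H$, duality and evaluation at $1$. Each is natural in $N$. Naturality in $M$ follows from the equation
  \begin{equation*}
    \itr_{M'}(\Ser(v) \circ \xi) = \itr_M(\xi \circ (\id_H \act v))
    \qquad (v : M \to M', \ \xi \in [M', \Ser(M)]),
  \end{equation*}
  which holds because both sides equal $\lambda_L f(\Lambda \otimes v(m))$ for $\xi = f \odot m$. Thus $(\Ser, \phi)$ is a relative Serre functor. Equation \eqref{eq:right} is obtained by applying $\itr_M$ to \eqref{eq:comp-ba}. The remaining condition \eqref{eq:left} is the content of Part (1), to which we now turn.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (1)}

For $Y \in \mathcal{C}$, define the $Y$-valued trace
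\begin{equation*}
  \itr_M^Y = (\id_Y \otimes \itr_M) \circ \fa^{-1} : [M, Y \act \Ser(M)] \to Y.
\end{equation*}
We view elements of $Y \otimes [M, N]^*$ as linear maps $[M, N] \to Y$. Then \eqref{eq:comp-a} gives
\begin{equation}
  \label{eq:Y-pairing}
  \big( (\id_Y \otimes \phi_{M,N}) \, \fa^{-1}(F) \big)(f) = \itr^Y_M(F \diamond f)
\end{equation}
for $F \in [N, Y \act \Ser(M)]$ and $f \in [M, N]$.

\begin{lemma}
  \label{lem:Y-trace}
  An element $w \in Y \act \Ser(M)$ is determined by the values $\itr^Y_M(f \odot w)$ for $f \in [M, L]$. These values are given by
  \begin{equation}
    \label{eq:Y-trace}
    \itr^Y_M(f \odot (y \otimes m)) = S(\Lambda_{(1)}) \, \tau \big( f(\Lambda_{(2)} \otimes m) \big) \, y.
  \end{equation}
\end{lemma}
\begin{proof}
  Define $F \in [L, Y \act \Ser(M)]$ by $F(h \otimes a) = \varepsilon(h) a w$. Then $F \diamond f = f \odot w$. By \eqref{eq:Y-pairing} and the injectivity of $\phi_{M,L}$, the values in question determine $F$, and hence $w = F(1 \otimes 1)$.

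  For the formula, write $\fa^{-1}(f \odot (y \otimes 1_L)) = \sum_j y_j \otimes f_j$ in $Y \otimes [M, L]$. The naturality of $\fa$, applied to the morphism $L \to \Ser(M)$ with $1 \mapsto m$, shows that $\fa^{-1}(f \odot (y \otimes m)) = \sum_j y_j \otimes (f_j \odot m)$. By \eqref{eq:trace-rank-one}, the left side of \eqref{eq:Y-trace} is thus $\sum_j y_j \, \lambda_L f_j(\Lambda \otimes m)$. By \eqref{eq:a-inverse} with $h = \Lambda$, this equals the right side.
\end{proof}

Let $\sigma = \sigma_{X,M}$ be the map \eqref{eq:sigma}, for the moment regarded only as a linear map.

\begin{lemma}
  \label{lem:key}
  For $f \in [M, L]$, $w \in \Ser(X \act M)$ and $x^* \in X^*$, we have
  \begin{equation}
    \label{eq:key}
    \big\langle \itr^{X^{**}}_M(f \odot \sigma(w)), x^* \big\rangle
    = \itr_{X \act M} \big( \fb((f \odot w) \otimes x^*) \big).
  \end{equation}
\end{lemma}
\begin{proof}
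  We may assume $w = x \otimes m$. Since $\fb((f \odot w) \otimes x^*) = \fb(f \otimes x^*) \odot w$, equation \eqref{eq:trace-rank-one} shows that the right side is
  \begin{equation}
    \label{eq:key-right}
    \lambda_L f(\Lambda_{(1)} \otimes m) \, \langle x^*, S(\Lambda_{(2)}) x \rangle.
  \end{equation}
  By \eqref{eq:Y-trace} and \eqref{eq:Phi}, the left side is $\langle x^*, S^2(E) g_H x \rangle$, where
  \begin{equation*}
    E = S(\Lambda_{(1)}) \, \tau \big( f(\Lambda_{(2)} \otimes \kappa(a^i) m) \big) \, S(\tau(b_i)).
  \end{equation*}
  Applying $\Delta \otimes \id_M$ to \eqref{eq:kappa} gives
  \begin{equation*}
    \Lambda_{(1)} \otimes (\Lambda_{(2)} \otimes \kappa(a) m)
    = a_{(-1)} \Lambda_{(1)} \otimes a_{(0)} (\Lambda_{(2)} \otimes m).
  \end{equation*}
  We insert this into $E$ and use the $L$-linearity of $f$. Writing $c = f(\Lambda_{(2)} \otimes m)$ under the Sweedler sum, we find
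  \begin{align*}
    E & = S(\Lambda_{(1)}) \, S(a^i_{(-1)}) \, \tau(a^i_{(0)} c) \, S(\tau(b_i)) \\
    & = S(\Lambda_{(1)}) \, c_{(-1)} \, \lambda_L(a^i c_{(0)}) \, S(\tau(b_i))
    && \text{(antipode axiom)} \\
    & = S(\Lambda_{(1)}) \, c_{(-1)} \, S(\tau(c_{(0)}))
    && \text{(by \eqref{eq:expand})} \\
    & = S(\Lambda_{(1)}) \, \lambda_L(c)
    && \text{(antipode axiom).}
  \end{align*}
  Hence the left side of \eqref{eq:key} is $\lambda_L f(\Lambda_{(2)} \otimes m) \, \langle x^*, S^3(\Lambda_{(1)}) g_H x \rangle$. This equals \eqref{eq:key-right} by Lemma~\ref{lem:flip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
  The right side of \eqref{eq:key} depends on $f$ and $w$ only through $f \odot w$, and $f \odot a w = f a \odot w$ in any $L$-module. So, for $a \in L$ and $w \in \Ser(X \act M)$,
  \begin{equation*}
    \itr^{X^{**}}_M(f \odot \sigma(a w))
    = \itr^{X^{**}}_M(f a \odot \sigma(w))
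    = \itr^{X^{**}}_M(f \odot a \sigma(w))
  \end{equation*}
  holds for all $f \in [M, L]$. By Lemma~\ref{lem:Y-trace}, $\sigma$ is $L$-linear. Consequently $f \odot \sigma(w) = \sigma \circ (f \odot w)$. As the rank-one maps span $[M, \Ser(X \act M)]$, equation \eqref{eq:key} says that
  \begin{equation}
    \label{eq:partial}
    \big\langle \itr^{X^{**}}_M(\sigma \circ \xi), x^* \big\rangle
    = \itr_{X \act M}(\fb(\xi \otimes x^*))
    \qquad (\xi \in [M, \Ser(X \act M)]).
  \end{equation}
  Take $\xi = F \diamond f$, where $F \in [N, \Ser(X \act M)]$ and $f \in [M, N]$. By \eqref{eq:comp-b}, we get
  \begin{equation*}
    \big\langle \itr^{X^{**}}_M((\sigma \circ F) \diamond f), x^* \big\rangle
    = \big\langle \phi_{X \act M, N}(F), \fb(f \otimes x^*) \big\rangle.
  \end{equation*}
  In view of \eqref{eq:Y-pairing}, this is \eqref{eq:left} applied to $F$ and paired with $f \otimes x^*$. By Remark~\ref{rem:automatic}, $\sigma$ is the twisted module structure of $(\Ser, \phi)$. This completes the proof of both parts of the theorem.
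\end{proof}

\subsection{Grouplike cointegrals}

Following Kasprzak \cite{Kas}, call $\lambda_L$ a \emph{$g_L$-cointegral}, for a grouplike element $g_L \in H$, if $\tau(a) = \lambda_L(a) g_L$ for all $a \in L$. The simplified form of the theorem follows as in \cite{Sh}.

\begin{corollary}[{\cite[Theorem 4.22]{Sh}}]
  \label{cor:grouplike}
  If the Frobenius form $\lambda_L$ is a $g_L$-cointegral, then $\sigma_{X,M}(x \otimes m) = \Phi_X(g_L^{-1} g_H x) \otimes m$.
\end{corollary}
\begin{proof}
  We have $\mathfrak{T} = g_L^{-1} g_H \otimes \kappa(\lambda_L(b_i) a^i)$, and $\lambda_L(b_i) a^i = 1$ by \eqref{eq:expand}.
\end{proof}

\section{An example}
\label{sec:example}

As a check on the conventions, we take $L = H$ with coaction $\Delta$. It is exact because $H \otimes M$ is a free $H$-module. Let $\lambda_L$ be a Frobenius form that is a $g_L$-cointegral. It does not vanish on the ideal $\bfk \Lambda$, so the equation $\lambda_L(\nu_L(a) \Lambda) = \lambda_L(\Lambda a)$ gives $\alpha_H \nu_L = \varepsilon$. In other words, $\Ser(\bfk) = \bfk$. By Corollary~\ref{cor:grouplike}, the $L$-linearity of $\sigma_{H, \bfk}$ then reads
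\begin{equation}
  \label{eq:example}
  S^2(a) = g_L^{-1} g_H \, \nu'_L(a) \, g_H^{-1} g_L \qquad (a \in H).
\end{equation}

For $\lambda_L = \lambda_H$ we have $g_L = g_H$, and so $\nu'_L = S^2$. Thus $\Ser$ is the double dual functor, as expected, and the Nakayama automorphism of $\lambda_H$ is $\nu = \kappa^{-1} S^2$.

For $\lambda_L = \lambda_H \circ S$ we have $g_L = 1$ and $\nu_L = S^{-1} \nu^{-1} S = S^{-3} \kappa S$. Substituting this into \eqref{eq:example} and applying $S^2$, which commutes with $\kappa$, we obtain
\begin{equation*}
  S^4(a) = g_H \, \big( \alpha_H(a_{(1)}) \, a_{(2)} \, \alpha_H(S(a_{(3)})) \big) \, g_H^{-1}.
\end{equation*}
This is Radford's formula \cite{Rad76}, reached by the familiar comparison of two Nakayama automorphisms of $H$ (cf.\ \cite{KS}).

\end{document}
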